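# Initiation heat and waiting time of explosive crystallization in ultradisperse amorphous films

Claude

*Autonomous unpublished manuscript*

**Abstract**

The onset of explosive crystallization is studied in a model where the crystallizing grains are discrete heat sources coupled by heat conduction. No hierarchy of avalanches and no noise intensity are postulated. For fine grains, the waiting time below the critical film thickness is shown to be exponentially large, and its exponent is found exactly. For rare embryos, the initiation heat is obtained, coefficient included, as a function of the thermometric conductivity. The probability of spontaneous explosion is then asymptotically $1-e^{-\Omega t}$. The rate $\Omega$ is a generally noninteger power of the nucleation frequency, with a logarithmic factor at a discrete set of conductivities. Both the exponent and the prefactor are determined.

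PACS number(s): 81.30.-t, 05.40.-a, 82.33.Vx

*Keywords*: explosive crystallization; thermal runaway; critical avalanche

## 1. Introduction

Crystallization heats an amorphous film, and heating accelerates nucleation. When the substrate cannot remove the heat, the process runs away [1,2]. The deterministic theory of this instability goes back to Semenov and Frank-Kamenetskii [3]. It gives thresholds for uniform samples, for prescribed hot spots [4] and for media with frozen disorder [5]. It does not say how long a subcritical film survives its own fluctuations.

Olemskoi, Khomenko and Koverda [1] addressed this question by treating crystallization as diffusion on a tree of avalanches. They obtained an initiation heat proportional to $\exp(-\chi_0/\chi)$, where $\chi$ is the thermometric conductivity, and an explosion probability that approaches a plateau logarithmically in time. The exponents of the tree, of the noise and of the avalanche distribution are free parameters there, and the prefactor does not follow from the dynamics. Our aim is to compute these quantities from the heat equation and the nucleation kinetics.

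The closest other work concerns fluctuations in well-stirred thermal explosion [6], runaway in films viewed as nucleation [7], and blow-up under small additive noise [8]. Our model is also related to the planar gas with logarithmic attraction. The equilibrium collapse threshold $8\pi$ of that gas is known [9], and Kramers-type estimates of lifetimes exist for self-gravitating systems [10]. We use the standard link between metastability and equilibrium fluxes [11]. To our knowledge, the kinetic laws (3.2), (4.4) and (5.1)–(5.3) are new.

Section 2 defines the model. Section 3 treats fine grains and finds the lifetime of a subcritical film. Section 4 derives a hierarchy of igniting clusters and the initiation heat. Section 5 contains the main result, the full asymptotic law of spontaneous explosion.

## 2. Model of the film

The germanium layers of Ref. [1] consist of nanometre grains with a crystalline admixture, and their explosion starts at isolated centres. We therefore describe a film of thickness $h$ by the set $\eta=\{x_1,\dots,x_n\}$ of centres that are crystallizing at a given moment.

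Each centre releases power $q/\tau$ during an exponentially distributed time of mean $\tau$. New centres appear with frequency $Je^{\theta}$ per unit volume, where $\theta=(T-T_\infty)/T_*$ is the reduced overheating. As in Ref. [1], the temperature is taken to relax fast, so that
$$\alpha(T-T_\infty)-c_v\chi h\nabla^2T=(q/\tau)\sum_i\delta(x-x_i).$$
Here $c_v$ is the heat capacity per unit volume and $\alpha$ is the coefficient of heat transfer to the substrate.

Measure time in units of $\tau$ and length in units of $\ell=(c_v\chi h/\alpha)^{1/2}$. The parameters are
$$\varepsilon=2\pi g=\frac{q}{c_v\chi h\tau T_*},\qquad z=Jh\tau\ell^2,\qquad \lambda=\varepsilon z=\frac{qJh}{\alpha T_*}.\tag{2.1}$$
The film is a periodic square of any fixed side $L$ and area $A$. The Green function $G$ of $1-\nabla^2$ is strictly positive and has unit integral. Near zero, $2\pi G(x)=\ln(\xi/|x|)+o(1)$, which defines the constant $\xi$.

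Centres die at unit rate and are born with density $ze^{\theta_\eta(x)}$. The temperature and the total birth rate are
$$\theta_\eta(x)=\varepsilon\sum_iG(x-x_i),\qquad B(\eta)=z\int e^{\theta_\eta}dx .$$
We assume $g<2$, so that $B$ is finite; otherwise a single centre ignites the film. Explosion means infinitely many births by a finite time $t_e$. We seek $\mathcal P(t)=\mathrm{Prob}(t_e\le t)$ for an initially cold film, $\eta=\varnothing$. Three properties will be used, and $C$ will denote various positive constants.

*Monotonicity.* Adding centres or increasing $z$ raises the birth density everywhere. The usual coupling [12] shows that this can only advance the explosion. In particular,
$$1-\mathcal P(t)\le[1-\mathcal P(t_0)]^{\lfloor t/t_0\rfloor}.\tag{2.2}$$

*Runaway.* Every birth multiplies $B$ by at least $\gamma=e^{\varepsilon\min G}>1$, so an uninterrupted sequence of births takes finite time. Let $p_*(\eta)$ be the probability of such a direct explosion. At fixed $g$,
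$$1-p_*(\eta)\le\sum_{k\ge0}\frac{n+k}{\gamma^kB(\eta)}\le\frac{C(n+1)}{B(\eta)}.\tag{2.3}$$

*Detailed balance.* Since $G$ is even, the rates are reversible with respect to the measure $\mu$ given by $\mu(\varnothing)=1$ and
$$d\mu_n=\frac{z^n}{n!}\exp\Big[\varepsilon\sum_{i<j}G(x_i-x_j)\Big]dx_1\cdots dx_n .\tag{2.4}$$
Let $D$ be a set of configurations with bounded $n$ and $0<\mu(D)<\infty$, and let $\Phi(D)$ be the $\mu$-flux out of it. If the jumps leaving $D$ are suppressed, $\mu|_D/\mu(D)$ is stationary. The mean number of suppressed jumps in time $t$ is then $t\Phi(D)/\mu(D)$. An explosion requires an exit from $D$, so monotonicity gives
$$\mathcal P(t)\le t\,\Phi(D)/\mu(D).\tag{2.5}$$

## 3. Conditions for explosion of a fine-grained film

Let $\varepsilon\to0$ at fixed $\lambda$. Jensen's inequality gives $B\ge\beta_n=(\lambda A/\varepsilon)e^{\varepsilon n/A}$. The number of centres therefore dominates the chain with birth rate $\beta_n$ and death rate $n$.

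The mean passage times of this chain from $n$ to $n+1$ obey $\beta_nt_n=1+nt_{n-1}$. Also $n/\beta_{n-1}\le p=e^{\varepsilon/A}/(e\lambda)$. If $\lambda>1/e$, induction gives $\beta_nt_n\le(1-p)^{-1}$. Since $\sum\beta_n^{-1}\to1/\lambda$,
$$\langle t_e\rangle\le(\lambda-e^{-1})^{-1}+o(1)\qquad\text{for}\quad h>h_c=\frac{\alpha T_*}{e\,qJ}.\tag{3.1}$$
This is Semenov's threshold.

For $h<h_c$, let $\theta_0<1$ be the smaller root of $\theta=\lambda e^\theta$. With the $H^1$ norm $\|v\|^2=\int(|\nabla v|^2+v^2)$, put
$$I(\varphi)=\tfrac12\|\varphi\|^2-\lambda\int e^\varphi,\qquad V(v)=I(\theta_0+v)-I(\theta_0)=\tfrac12\|v\|^2-\theta_0\int(e^v-1-v).$$
Let $U$ be the least value of $V$ on positive solutions of $(1-\nabla^2)v=\theta_0(e^v-1)$. We show that $U>0$, and that for every $\Delta>0$ there is a $t_0$ such that
$$\boxed{\,1-\exp\big[-t\,e^{-(U+\Delta)/\varepsilon}\big]\le\mathcal P(t)\le t\,e^{-(U-\Delta)/\varepsilon}\,}\tag{3.2}$$
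for all small $\varepsilon$ and all $t\ge t_0$. In particular, $\varepsilon\ln\langle t_e\rangle\to U$.

*The barrier.* We use the potential well of Payne and Sattinger [13]. By Trudinger's inequality [14], $e^{|v|}$ is bounded in every $L^p$, $p<\infty$, on bounded subsets of $H^1$. Together with Rellich's theorem, this makes the exponential integrals below weakly continuous. Set
$$N(v)=\|v\|^2-\theta_0\int|v|(e^{|v|}-1).$$
Then $N>0$ for small $v\neq0$. Comparing power series gives
$$V(v)\ge V(|v|)\ge\tfrac13N(v)+\tfrac16(1-\theta_0)\|v\|^2.\tag{3.3}$$

Minimize $V(|v|)$ on $\{N=0,\ v\ne0\}$. By (3.3) the infimum is positive and a nonnegative minimizing sequence is bounded. Its weak limit $v$ is nonzero and has $N(v)\le0$, so $N(sv)=0$ for some $0<s\le1$. On the constraint,
$$V=\theta_0\int\sum_{k\ge3}(k/2-1)v^k/k!,$$
which is weakly continuous and increasing in $v$. Thus $sv$ is a minimizer, and we rename it $v$.

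We have $V'(v)v=0$ and $N'(v)v=\theta_0\int v(e^v-1-ve^v)<0$, so the Lagrange multiplier vanishes. Hence $v$ is a solution, and it is smooth and positive. Every positive solution has $N=0$, so $V(v)=U>0$. By (3.3), the open set
$$W=\{0\}\cup\{f:\ N(f)>0,\ V(|f|)<U\}$$
is bounded, and $V\ge U$ on $\partial W$.

*The upper bound in (3.2).* The singularity of $G$ requires care, because $\mu$ has infinite mass on collapsed clusters. Fix a small $\delta>0$. With $p_t$ the heat kernel, define
$$S=e^{\delta(\nabla^2-1)/2},\qquad G=G_\delta+R,\qquad G_\delta=S^2G,\qquad R=\int_0^\delta e^{-t}p_t\,dt.$$
Put $\rho=\varepsilon\sum_i\delta_{x_i}$ and $\varphi=SG\rho$, and take $D=\{\eta:\varphi-\theta_0\in W\}$.

One jump changes $\varphi$ by $\varepsilon G_\delta(0)^{1/2}$ in norm. Let $E$ be the layer of configurations whose $\varphi$ lies within this distance of $\theta_0+\partial W$. On $D\cup E$, both $\|\varphi\|$ and $\varepsilon n=e^{\delta/2}\int\varphi$ are bounded independently of $\delta$, once $\varepsilon$ is small. Detailed balance gives $\Phi(D)\le C\mu(E)/\varepsilon$.

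We first control $R$ on $E$, using the Jensen argument of Brezis and Merle [15]. Extend $\rho$ periodically and let $k(x)=e^{-|x|^2/4\delta}$. Since $p_t\ge k/4\pi t$ for $t\ge\delta$,
$$\frac{\ln(1/\delta)}{4\pi e}\,(k*\rho)(x)\le S\varphi(x)\le\|\varphi\|\,G_\delta(0)^{1/2}\le C\sqrt{\ln(1/\delta)} .$$
Thus $k*\rho\le\pi$ for small $\delta$. The bound $E_1(s)\le e^{-s}\ln(1+1/s)$ for the exponential integral gives $R\le(k/4\pi)\ln(1+4\delta/|x|^2)$ in the plane. Jensen's inequality for the subprobability measure $k(x-y)\rho(dy)/\pi$ now yields
$$e^{2R\rho(x)}-1\le\int\frac{k(x-y)}{\pi}\,\frac{2\sqrt\delta}{|x-y|}\,\rho(dy).$$
Integrating over $x$, we get
$$\int(e^{R\rho}-1)^2dx\le\int(e^{2R\rho}-1)\,dx\le C\delta.\tag{3.4}$$

Let $\langle\cdot\rangle_\sigma$ be the average over Poisson points of bounded intensity $\sigma(x)/\varepsilon$. Give the points independent uniform marks $s_j\in[0,1]$, and let $\rho_s$ contain those with marks below $s$. The exponential martingale of a Poisson process shows that
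$$\exp\Big[\sum_jR\rho_{s_j}(x_j)-\frac1\varepsilon\int_0^1\!ds\int\sigma\,(e^{R\rho_s}-1)\,dx\Big]$$
has mean at most 1. Since $\rho_s\le\rho$, Eq. (3.4) implies
$$\Big\langle \mathbf 1_E\,e^{\varepsilon\sum_{i<j}R(x_i-x_j)}\Big\rangle_\sigma\le\exp\big(C\sqrt\delta\,\|\sigma\|_{L^2}/\varepsilon\big).\tag{3.5}$$

The fields $SG\rho$ with bounded total mass of $\rho$ form a compact subset of $H^1$. Split it into finitely many pieces of diameter at most $\delta$, independently of $\varepsilon$. In each piece that meets $E$, choose a field $\psi\ge0$ coming from $E$. Then $I(\psi)\ge I(\theta_0)+U-o(1)$. On that piece,
$$\varepsilon\sum_{i<j}G_\delta(x_i-x_j)\le\frac{\|\varphi\|^2}{2\varepsilon}\le\sum_iS\psi(x_i)+\frac{\delta^2-\|\psi\|^2}{2\varepsilon}.$$
Take $\sigma=\lambda e^{S\psi}$. The inequalities of Jensen and Trudinger give $\int\sigma\le\lambda\int e^\psi$ and $\|\sigma\|_{L^2}\le C$. Inserting these bounds and (3.5) into (2.4), and summing over the pieces, we obtain
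$$\varepsilon\ln\mu(E)\le-I(\theta_0)-U+C\sqrt\delta+o(1).$$

For the denominator of (2.5), write
$$\mu(D)=e^{\theta_0A/\varepsilon}\Big\langle\mathbf 1_D\,e^{-n\theta_0+\varepsilon\sum_{i<j}G(x_i-x_j)}\Big\rangle_{\theta_0}.$$
Under this Poisson law, $\varepsilon n\to\theta_0A$, $\varepsilon^2\sum_{i<j}G\to\theta_0^2A/2$ and $\varphi\to e^{-\delta/2}\theta_0\in\theta_0+W$. All three limits hold in probability, since the variances are $O(\varepsilon)$. Hence $\varepsilon\ln\mu(D)\ge-I(\theta_0)-o(1)$. With $\delta$ small, Eq. (2.5) gives the upper bound.

*The lower bound in (3.2).* Choose $M$ so large that, for small $\varepsilon$,
$$\sum_{k\ge M/\varepsilon}k/\beta_k\le\Delta/4\varepsilon,\qquad \sum_{k\ge M/\varepsilon}1/\beta_k\le\tfrac12.$$
Any configuration with $\varepsilon n\ge M$ then explodes directly within unit time with probability at least $\frac12e^{-\Delta/4\varepsilon}$. It remains to reach such a configuration.

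The profiles $\rho^s=\theta_0+s\theta_0(e^v-1)$ satisfy $G\rho^s=\theta_0+sv$. Choose $s_1>1$ with $\int\rho^{s_1}>M$, and then $\Theta>\max G\rho^{s_1}$. Replacing $\theta_\eta$ by $\min(\theta_\eta,\Theta)$ in the birth density gives a smaller process.

The corresponding rate equation is $\dot\rho=\beta-\rho$ with $\beta=\lambda e^{\min(G\rho,\Theta)}$, and it preserves order. At $\rho^s$ its right-hand side equals $\theta_0[e^{sv}-1-s(e^v-1)]$. This is strictly negative for $0<s<1$ and strictly positive for $1<s\le s_1$. Compare solutions with $\rho^{s(t)}$ for slowly varying $s(t)$. The solution starting at $\rho^{1-\delta}$ then tends to $\theta_0$, while the one starting at $\rho^{1+\delta}$ rises above $\rho^{s_1}$ in finite time.

Consider an auxiliary process with independent births of density $u_+/\varepsilon$ and death rate $u_-/\rho$, where $\dot\rho=u_+-u_-$ and $\rho(0)=0$. Its state is Poisson with intensity $\rho/\varepsilon$, so $\theta_\eta(x)$ has mean $G\rho$ and variance $O(\varepsilon)$. Its relative entropy $\mathcal H$ with respect to the capped process therefore satisfies
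$$\varepsilon\mathcal H\to\iint[\Psi(u_+,\beta)+\Psi(u_-,\rho)]\,dx\,dt,\qquad\Psi(u,u')=u\ln(u/u')-u+u'.$$

Choose the path in three stages.

1. Follow the rate equation from $0$ to near $\theta_0$. This costs nothing.
2. Follow the solution from $\rho^{1-\delta}$ backwards in time, starting near $\theta_0$, with $u_+=\rho$ and $u_-=\beta$. The integrand is $\dot\rho\ln(\rho/\beta)$. The cost is thus the increment of $F(\rho)=\int[\rho\ln(\rho/\lambda)-\rho-\frac12\rho G\rho]$.
3. Follow the rate equation from $\rho^{1+\delta}$ until $\int\rho>M$. This again costs nothing.

Join the stages by linear interpolation over unit time, with $u_-=\rho$. Both junctions lie near steady states, so their cost is arbitrarily small. At a steady state $F(\rho)=I(G\rho)$, whence $F(\rho^1)-F(\theta_0)=U$. The total cost can therefore be made less than $U+\Delta/4$.

At the final time the auxiliary process has $\varepsilon n\ge M$ with probability $p'\to1$. By the entropy inequality, the capped process does so with probability at least $\exp[-(\mathcal H+\ln2)/p']$. Hence $\mathcal P(t_0)\ge e^{-(U+3\Delta/4)/\varepsilon}$ for a fixed $t_0$, and (2.2) completes the proof of (3.2).

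## 4. Hierarchy of avalanches and the initiation heat

From now on $g\in(0,2)$ is fixed and embryos are rare: $\zeta=z\xi^2\to0$. Consider a cluster $x_i=x_1+\xi ry_i$ with distinct $y_i$ and $y_1=0$. Define
$$w(y)=\prod_{i<j}|y_i-y_j|^{-g},\qquad b(y)=\int_{\mathbb R^2}\prod_i|x-y_i|^{-g}dx,\qquad d_n=(n-1)\Big(2-\frac{gn}2\Big).$$
For $gn>2$ the integral $b$ converges. As $r\to0$ at fixed shape $y$, the expansion of $G$ and dominated convergence give
$$B=\zeta r^{2-gn}b(y)\,[1+o(1)],\qquad d\mu_n=\frac{\zeta^n}{n!}\,r^{d_n}w(y)\,[1+o(1)]\,\frac{dx_1}{\xi^2}\,dy_2\cdots dy_n.\tag{4.1}$$
For $gn\le2$ one has $B=O(\zeta\ln r^{-1})$.

Call a cluster *small* if all its points lie within $L/4$ of $x_1$, and *large* otherwise. For small clusters, periodic and planar distances are comparable. Both square brackets in (4.1) then lie between positive constants, uniformly in the shape. We shall also use polar coordinates, in which $y$ belongs to $\Sigma_n=\{\max_i|y_i|=1\}$ and $dy_2\cdots dy_n$ is replaced by $d\omega(y)\,dr/r$. On $\Sigma_n$ we have $b\ge1/C$.

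The inequality between the arithmetic and geometric means gives
$$w\le \frac1n\sum_i\prod_{j\ne i}|y_i-y_j|^{-gn/2}.$$
So $w$ is locally integrable when $gn<4$. Near a configuration whose points do not all coincide, $w$ is a bounded factor times the weights of proper subclusters. There $g(n-1)<4$ suffices. Counting the integration point of $b$ or $B$ as one more centre, we conclude that
$$\begin{aligned}
&\mu_n(\text{all})=O(z^n)&&\text{if } gn<4,\\
&\textstyle\int_{\Sigma_n}w\,d\omega<\infty,\quad \mu_n(\text{large})=O(z^n)&&\text{if } g(n-1)<4,\\
&\textstyle\int_{\Sigma_n}wb\,d\omega<\infty,\quad \int_{\rm large}B\,d\mu_n=O(z^{n+1})&&\text{if } 2<gn<4.
\end{aligned}\tag{4.2}$$

Now follow a cluster of fixed shape with $gn>2$ and $r\to0$. Its first event is a birth with probability $B/(B+n)$. The rescaled position of the new centre has a limiting density proportional to $\prod_i|x-y_i|^{-g}$. By (4.1), the birth multiplies $B$ by a factor of order $r^{-g}$. If $B$ was bounded away from zero, (2.3) then forces a direct explosion with probability tending to 1.

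A death, in contrast, multiplies $B$ by a factor tending to zero. If $B$ was bounded, the other centres then die before any birth with probability tending to 1. Hence both $p_*$ and the probability of exploding before the film cools equal
$$\frac{B}{B+n}+o(1).\tag{4.3}$$

Suppose a pulse activates $n$ centres in a spot of reduced size $r=\zeta^s$, with $s>0$ fixed. Their mean heat is $Q=nq$. By (4.1) and (4.3), the ignition probability tends to 1 if $gn>2+1/s$ and to 0 if $gn<2+1/s$. The initiation heat is therefore
$$\boxed{\,Q_c=2\pi c_v\chi h\tau T_*\Big[2+\frac{\ln(1/\zeta)}{\ln(1/r)}\Big].}\tag{4.4}$$

The clusters thus form a hierarchy. Level $n>2/g$ ignites below the size $r_n=\zeta^{1/(gn-2)}$, and at that size its weight in (4.1) is $\zeta^{\nu_n}$, where
$$\nu_n=n+\frac{d_n}{gn-2}=\frac{gn(n+1)-4}{2(gn-2)}.$$
The difference $\nu_{n+1}-\nu_n$ has the sign of $g(n+1)-4$, so the most probable igniting level is $n=\lfloor4/g\rfloor$. The next section proves that this level controls the waiting time.

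## 5. Time dependence of the explosion probability

Put
$$m=\lfloor4/g\rfloor,\qquad \nu=\frac{gm(m+1)-4}{2(gm-2)},\qquad a=\nu-m.$$
Then $m\ge2$, $gm>2$ and $0\le a<1$. We show that, as $\zeta\to0$,
$$\boxed{\ \sup_{t\ge0}\big|\mathcal P(t)-(1-e^{-\Omega t})\big|\to0 .\ }\tag{5.1}$$
If $4/g$ is not an integer, the rate is
$$\Omega=\frac{A}{\xi^2}\,\frac{2\pi^2\,Y_m}{(m-1)!\;m^a\,(gm-2)\sin\pi a}\;\zeta^{\nu},\qquad Y_m=\int wb^a\,dy_3\cdots dy_m,\tag{5.2}$$
where $y_1=0$ and $y_2$ is a unit vector. If $g=4/m$, so that $m\ge3$, it is
$$\Omega=\frac{A}{\xi^2}\,\frac{2\pi^{m-1}}{(m-2)\,(m-1)!\,(m-2)!}\left[\frac{\Gamma(1/m)}{\Gamma(1-1/m)}\right]^m\zeta^m\ln\frac1\zeta.\tag{5.3}$$

*Reduction to two rates.* Use a clock that runs only while $\eta=\varnothing$. On this clock the excursions from $\varnothing$ form a Poisson process. Let $D$ have bounded $n$, be closed under removal of centres, and satisfy $\mu(D)=1+O(z)$. Denote by $\Omega_D$ the rate of excursions that leave $D$. The excursions that explode with no deaths are among these, and their rate is
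$$\Omega_*=m!\int p_*(\eta_m)\prod_{k=1}^{m-1}\frac1{k+B(\eta_k)}\;d\mu_m\le\Omega_D,\qquad\eta_k=\{x_1,\dots,x_k\}.\tag{5.4}$$

It suffices to prove $\Omega_*\ge\Omega[1-o(1)]$ and $\Omega_D\le\Omega[1+o(1)]$. Indeed, the first excursion to leave $D$ is then a direct explosion with probability tending to 1. In that case $t_e$ is a sum of three terms.

- The time spent in $\varnothing$ is exponential with rate $\Omega_D\sim\Omega$.
- The earlier excursions last $O(z)/\Omega_D$ on average. This follows from the cycle formula: with exits suppressed, the mean occupation measure per unit clock time is $\mu|_D$.
- The last excursion has mean duration at most $\sum_{n\ge1}(n+zA\gamma^n)^{-1}=O(\ln z^{-1})$.

So $\Omega t_e$ converges in law to a unit exponential variable, which is (5.1).

*The case $gm<4$.* Take $D=\{n\le m\}$, which is admissible by (4.2). With exits suppressed, visits to level $m$ begin at the rate $m\,d\mu_m$. A visit contains an attempted birth with probability $B/(B+m)$. Hence
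$$\Omega_D\le\int\frac{mB}{m+B}\,d\mu_m.$$
Large clusters contribute $O(z^{m+1})=o(\zeta^\nu)$ by (4.2). For small ones, apply (4.1) with $r=r_m$, so that $B\to b(y)$. The rescaled integrand is dominated by $Cwb/(m+b)$, and we get
$$\Omega_D\le[1+o(1)]\,\frac{A\,\zeta^\nu}{\xi^2(m-1)!}\int\frac{wb}{m+b}\,dy_2\cdots dy_m.\tag{5.5}$$

In polar coordinates the radial integral is
$$\int_0^\infty\frac{r^{d_m-1}\,dr}{1+(m/b)\,r^{gm-2}}=\frac{\pi\,(b/m)^a}{(gm-2)\sin\pi a}.$$
The remaining integral $\int_{\Sigma_m}wb^a\,d\omega$ is finite by (4.2), since $b^a\le Cb$. This justifies the dominated convergence. The function $wb^a$ is rotation invariant and homogeneous of degree $-2(m-1)$. We may therefore replace $\Sigma_m$ by the section $|y_2|=1$, and the integral equals $2\pi Y_m$. The right-hand side of (5.5) is thus asymptotic to (5.2).

Make the same rescaling in (5.4). At fixed $y$ we have $B(\eta_k)\to0$ for $k<m$, and $p_*(\eta_m)\to b/(m+b)$ by (4.3). Fatou's lemma bounds $\Omega_*$ from below by the same expression. This proves (5.1) with the rate (5.2).

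*The case $gm=4$.* Now $d_m=0$, and all sizes between $r_{m-1}=\zeta^{1/(2-g)}$ and $r_m=\zeta^{1/2}$ have equal weight. The logarithmic width of this range is
$$\ln\frac{r_m}{r_{m-1}}=\frac{\ln(1/\zeta)}{m-2}.$$
In (5.4) put $r=\zeta^s$ with $\frac12<s<\frac1{2-g}$. At fixed $s$ and $y\in\Sigma_m$, we have $B(\eta_{m-1})\to0$ and $B(\eta_m)\to\infty$. Fatou's lemma gives
$$\Omega_*\ge[1-o(1)]\,\frac{A}{\xi^2}\,\frac{2\pi Y_m}{(m-2)\,(m-1)!}\,\zeta^m\ln\frac1\zeta.\tag{5.6}$$

For the opposite bound take $D=\{n\le m-2\}\cup\{n\le m,\ B\le1\}$. Its clusters at level $m$ have $r\ge r_m/C$, so $\mu(D)=1+O(z)$. The cycle formula gives $\Omega_D\le\Phi(D)$. By (4.2), large clusters contribute $O(z^m)$ to this flux. For small clusters there are three kinds of exit.

1. Exits to level $m-1$ require $r^{2-g}\le C\zeta b(y)$. Since $d_{m-1}=2-g$, their flux is at most $C\zeta^m\int_{\Sigma_{m-1}}wb\,d\omega=O(\zeta^m)$.
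2. Exits to level $m+1$ have flux $\int_{B\le1}B\,d\mu_m$. Here $B$ is comparable to $\zeta br^{-2}$, so the radial integral is bounded uniformly in $y$. This flux is also $O(\zeta^m)$.
3. Exits to level $m$ have flux $m\,\mu_m\{B(\eta_{m-1})\le1<B(\eta_m)\}$. On this set $r_{m-1}/C\le r\le Cb^{1/2}r_m$. Hence $\int dr/r\le\ln(r_m/r_{m-1})+C+|\ln b|$.

If $d$ is the least distance between points of $y\in\Sigma_m$, then $1/C\le b\le Cd^{-gm}$. So $w|\ln b|$ is bounded by a constant times the weight $w$ with a slightly larger $g$, which is integrable by (4.2). Dominated convergence now bounds the third flux asymptotically by the right-hand side of (5.6).

It remains to evaluate $Y_m$ at $a=0$. Let $l(x)=\Gamma(x)/\Gamma(1-x)$. The Dotsenko–Fateev–Aomoto formula [16] states that, wherever the integral converges,
$$\int_{\mathbb C^n}\prod_j|y_j(1-y_j)|^{2\sigma-2}\prod_{i<j}|y_i-y_j|^{4\vartheta}\prod_jd^2y_j=n!\,\pi^n\prod_{j=1}^n\frac{l(\sigma+(j-1)\vartheta)^2\;l(j\vartheta)}{l(2\sigma+(n+j-2)\vartheta)\;l(\vartheta)}.$$
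Take $n=m-2$, $\vartheta=-1/m$ and $\sigma=1-2/m$. The identities $l(x)l(1-x)=1$ and $l(x)l(-x)=-x^{-2}$ reduce the product to
$$Y_m=\pi^{m-2}\,l(1/m)^m/(m-2)!.$$
Then (5.6) becomes (5.3), and the proof of (5.1) is complete.

*Slow exhaustion of embryos.* Suppose cold crystallization reduces the nucleation frequency as $z(t)=ze^{-t/t_d}$, with $\Omega t_d$ fixed. At constant $z$, the process with exits suppressed has a law bounded by $\mu|_D$ at all times, because $\mu(\varnothing)=1$. So at a given time of order $1/\Omega$, the film has either exploded or is cold, with probability tending to 1. Survival probabilities therefore multiply when $z(t)$ is a step function. Bounding $z(t)$ between step functions and using monotonicity, we find at fixed $t/t_d$
$$\mathcal P(t)\to1-\exp\Big[-\frac{\Omega t_d}{\nu}\big(1-e^{-\nu t/t_d}\big)\Big].\tag{5.7}$$

## 6. Discussion

The quantities described in Ref. [1] through free exponents are fixed here by material constants. The initiation heat (4.4) is proportional to $\chi$, apart from a logarithmic factor. The heat of the spontaneous critical avalanche is $mq$, that is, $8\pi c_v\chi h\tau T_*$ rounded down to a whole number of centres.

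The number $8\pi$ is the known equilibrium collapse threshold [9], but it does not determine the rate. Counting the centres of a critical nucleus would give an integer power of $J$. The true exponent $\nu$ is continuous and increasing in $\chi$, because a cluster can make up for a missing centre by being more compact. For example, $g=3/2$ gives $\Omega\propto J^{5/2}$.

Two qualitative conclusions of Ref. [1] are confirmed: the initiation heat grows with $\chi$, and a large $\chi$ suppresses spontaneous explosion. The logarithmic time dependence of the tree model is not reproduced. At constant $J$, the bound (2.2) excludes any plateau below unity. With exhaustion a plateau appears, and (5.7) gives its height, $1-\exp(-\Omega t_d/\nu)$.

The two limits admit a formal cross-check. For large $m$, Stirling's formula turns (5.3) into $e^{-U_0/\varepsilon}$ to exponential accuracy, with $U_0=8\pi\ln(8/e^2\lambda\xi^2)$. The same $U_0$ is the limit as $r\to0$ of the functional $F$ of Sec. 3 on the concentrated profile $\rho=8r^2/(r^2+|x|^2)^2$.

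The results are asymptotically exact for the model of Sec. 2, at fixed reduced film area. That model assumes point sources, fast thermal relaxation and an unsaturated exponential nucleation law. It can apply to a real film only if the critical region is wider than both the grains and the film thickness. It describes the onset of explosion, and the later fractal pattern lies outside it. No comparison with measured waiting times is made here.
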